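\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{ex}{Example}
\renewcommand{\theex}{\Alph{ex}}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{question}[thrm]{Question}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defin}[thrm]{Definition}
\newtheorem{rem}[thrm]{Remark}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Zero-dimensional preimages of first-countable compacta]{An example concerning zero-dimensional preimages of first-countable compacta}
\author{Claude}
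\date{Autonomous unpublished manuscript}

\begin{abstract}
An old problem, attributed to Ponomarev, asks whether every first-countable compact space is a continuous image of a zero-dimensional first-countable compact space. In 1980 Ivanov showed that the answer is positive under the continuum hypothesis. We prove that the problem is independent of ZFC: consistently, there is a separable first-countable compact space which is not a continuous image of any zero-dimensional Fr\'echet compact space. For metrizably fibered compacta, on the other hand, the answer is positive in ZFC.
\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper, compact spaces are Hausdorff. A compact space is \textit{metrizably fibered} if it admits a continuous map into a metrizable space with metrizable fibers. Such spaces are first-countable, and Tkachuk \cite{Tkachuk} raised several questions about the first-countable compacta that are their continuous images. Avil\'es and Krupski \cite[Example E]{AK} constructed a first-countable compact $L\Sigma(\leq\omega)$-space onto which no metrizably fibered compactum can be mapped.

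We are concerned with an older and more basic question of the same kind. By a classical theorem of Alexandroff, every compact space is a continuous image of a zero-dimensional compact space of the same weight. The following problem, usually attributed to V.~I.~Ponomarev, asks whether first countability can be kept as well.

\begin{question}\label{question}
Is every first-countable compact space a continuous image of a zero-dimensional first-countable compact space?
\end{question}

Ivanov \cite{Ivanov} proved in 1980 that the answer is positive under the continuum hypothesis (see Remark \ref{remark_CH} below). To our knowledge, it has been open since then whether this hypothesis can be removed. Our main result shows that it cannot, even if much less is required of the preimage. Recall that a space is \textit{Fr\'echet} if every point in the closure of a set is the limit of a sequence from that set. First-countable, Rosenthal and Corson compacta are all Fr\'echet.

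\begin{ex}\label{Example A}
It is consistent with ZFC and $\mathfrak{c}=\omega_2$ that there is a separable first-countable compact space $K$ which is not a continuous image of any zero-dimensional Fr\'echet compact space.
\end{ex}

No large cardinals are used. Together with Ivanov's theorem this gives the following:

\begin{thrm}\label{independence}
The statement that every first-countable compact space is a continuous image of a zero-dimensional first-countable compact space is independent of ZFC.
\end{thrm}

The space $K$ is built from a tree of resolutions in the sense of Fedorchuk \cite{Fed}. The closest earlier construction is due to Koszmider \cite{Kosz}, who forced a first-countable compact space having a continuous image without points of countable character. We borrow his general plan: the tree is generic, and each of its uncountable branches is made harmless by a ccc forcing. Koszmider's spaces are zero-dimensional, so the obstruction to zero-dimensional preimages has to come from elsewhere.

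Here is the idea. At each node of the tree we replace every point of a convergent sequence by a square. A clopen subset of a preimage $L$ of $K$ cuts a segment in each of these squares, and since segments are connected, each of them contains a point with preimages on both sides. We continue the construction along a convergent sequence passing through infinitely many of these points, and there we are free to choose the side. After $\omega_1$ generic choices we obtain a sequence in $L$ with a cluster point to which no subsequence converges. The delicate point is that the forcing which makes $K$ first-countable must not add such a subsequence.

For the spaces considered in the first paragraph there is no obstruction of this sort. In Section \ref{section_fibered} we prove in ZFC:

\begin{thrm}\label{fibered}
Every metrizably fibered compact space is a continuous image of a zero-dimensional metrizably fibered compact space.
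\end{thrm}

Thus Question \ref{question} has a positive answer for all continuous images of metrizably fibered compacta, that is, for the $KL\Sigma(\leq\omega)$-spaces of \cite{KOS} (cf. \cite[Section 2]{AK}).

\section{Preliminaries}

We write $I=[0,1]$. Filters on $\omega$ are proper and contain all cofinite sets. A set $A\subseteq\omega$ is \textit{$\cF$-positive} if it meets every member of the filter $\cF$. A \textit{pseudo-intersection} of a family of sets is an infinite set which is almost contained in each of them. We will use the fact that a compact space is first-countable if all of its points are $G_\delta$.

\medskip

Let $D=\omega\times\omega$, with the discrete topology, and let $D_n=\{n\}\times\omega$. By a \textit{lattice} we mean a set of bounded real functions on $D$ which contains the rational constants and is closed under sums, rational multiples, $\vee$ and $\wedge$. Let $R_0$ be the lattice generated by the characteristic functions of the singletons and of the sets $D_n$.

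For a family $R\supseteq R_0$ of bounded functions on $D$, let $X(R)$ be the closure of the diagonal image of $D$ in $\mathbb{R}^R$. This is a compactification of $D$, and it does not change when $R$ is replaced by the lattice it generates. Members of $R$ extend continuously over $X(R)$, and we denote the extensions by the same letters. If $R$ is a lattice, it is uniformly dense in $C(X(R))$ by the Stone--Weierstrass theorem. For $R\subseteq R'$ there is a natural projection of $X(R')$ onto $X(R)$.

The remainder $X(R_0)\setminus D$ is a convergent sequence. We let $e_0:\omega+1\to X(R_0)\setminus D$ be the homeomorphism for which $e_0(n)$ is the limit of $D_n$, for $n<\omega$.

\medskip

All our trees have a single root, their nodes have countable height, and a node of limit height is determined by its predecessors. A \textit{branch} is a downward closed chain of order type $\omega_1$.

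For iterated forcing we refer to \cite{Kunen}. Given a finite support iteration $(\PP_\xi)$ of ccc posets over $V$, we denote by $V_\xi$ the extension by $\PP_\xi$. \textit{Stage $\xi$} is the passage from $V_\xi$ to $V_{\xi+1}$. We shall use two standard facts.
\begin{enumerate}[(F1)]
\item If $\cf\lambda>\omega$, then every $\PP_\lambda$-name for a real, or for a countable set of ordinals, is equivalent to a $\PP_\xi$-name for some $\xi<\lambda$.
\item If $\cf\lambda=\omega$, or if $\lambda=\mu+1$ and the poset used at stage $\mu$ is countable, then every uncountable set of ordinals in $V_\lambda$ has an uncountable subset which lies in $V_\xi$ for some $\xi<\lambda$.
\end{enumerate}

The next lemma is also known (cf. \cite{KT}).

\begin{lemma}\label{no_new_branches}
Let $T\in V$ be a tree. A finite support iteration of posets whose squares are ccc adds no new branch to $T$.
\end{lemma}
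\begin{proof}
We show by induction on $\lambda$ that every branch $x\in V_\lambda$ lies in $V$.

Let $\lambda=\mu+1$ and suppose that some condition of the poset used at stage $\mu$ forces that $\dot x$ is a branch not in $V_\mu$. Below this condition we can choose recursively pairs $\la p_\alpha,q_\alpha\ra$ and increasing heights $\theta_\alpha$, for $\alpha<\omega_1$, so that $p_\alpha$ and $q_\alpha$ decide $\dot x$ in the same way below the height $\theta_\alpha$ and in different ways at the height $\theta_\alpha$. These pairs form an uncountable antichain in the square, a contradiction.

If $\cf\lambda=\omega$, use (F2). If $\cf\lambda>\omega_1$, then $x$ lies in an earlier model by the ccc. Finally, let $(\lambda_\alpha)_{\alpha<\omega_1}\in V$ be increasing, continuous and cofinal in $\lambda$. By the ccc, for club many limit $\alpha$ the set of the first $\alpha$ nodes of $\dot x$ has a $\PP_{\lambda_\alpha}$-name. This set belongs to $V$, being the set of predecessors of a node. So it is decided by a condition of the generic filter which lies in $\PP_{\lambda_\alpha}$, and hence in $\PP_{\lambda_\gamma}$ for some $\gamma<\alpha$. By the pressing down lemma, one $\gamma$ works for uncountably many $\alpha$. Then $x\in V_{\lambda_\gamma}$.
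\end{proof}

\section{Example A: A first-countable compact space with no zero-dimensional Fr\'echet preimage}\label{section_space}

In this section we describe the trees from which $K$ is built and prove, in ZFC, that four properties of such a tree are enough for Example \ref{Example A}. A tree with these properties is forced in Section \ref{section_model}.

\subsection{Trees of resolutions}

Every node $s$ of the tree will carry a function $f_s:D\to I^2$. Let $R_s$ be the countable lattice generated by $R_0$ and the coordinates of the functions $f_r$, for $r<s$, and put $X_s=X(R_s)$. The node $s$ will also carry
\begin{itemize}
\item an embedding $e_s:\omega+1\to X_s\setminus D$,
\item infinite sets $W_s(n)\subseteq D_n$, for $n<\omega$, such that $W_s(n)$ converges to $e_s(n)$ in $X_s$,
\item a countably generated filter $\cF_s$ on $\omega$.
\end{itemize}
For $r<s$, the point $e_s(n)$ will project to $e_r(n)$, the set $W_s(n)$ will be almost contained in $W_r(n)$, and $\cF_r\subseteq\cF_s$. We write
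$$S_s=e_s(\omega+1)\quad\mbox{and}\quad Y_s=X_s\setminus S_s.$$
These objects are subject to the following rules.

\medskip

\textit{The root.} Here $e_s=e_0$, $W_s(n)=D_n$ and $\cF_s$ is the cofinite filter.

\medskip

\textit{The function $f_s$.} We require that $f_s$ extends continuously over $Y_s$ and that, for each $n$, every point of $I^2$ is a cluster value of $f_s$ along $W_s(n)$. If $t$ is an immediate successor of $s$, then $X_t$ is the closure in $X_s\times I^2$ of the graph of $f_s\upharpoonright D$. Therefore
\begin{equation}\label{graph}
X_t=\{\la y,f_s(y)\ra:y\in Y_s\}\cup(S_s\times I^2).
\end{equation}
The second coordinate of $f_s$ is denoted by $g_s$. A \textit{cut} at $s$ is a set $E\subseteq D$ such that $g_s\leq 2/3$ on $E$ and $g_s\geq 1/3$ on $D\setminus E$.

\medskip

\textit{Successor nodes.} An immediate successor $t$ of $s$ is obtained from a cut $E$ at $s$ and a number $\ell\in I$. We say that $t$ \textit{follows $E$} and has \textit{label} $\ell$.

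Let $G^0_n$ and $G^1_n$ be the sets of cluster values of $f_s$ along $W_s(n)\cap E$ and along $W_s(n)\setminus E$, respectively. These are closed sets covering $I^2$, with $G^0_n\subseteq I\times[0,2/3]$ and $G^1_n\subseteq I\times[1/3,1]$. Hence the number
$$v_n=\max\{v\in I:\la\ell,v\ra\in G^0_n\}$$
is well defined and satisfies
\begin{equation}\label{double_point}
\la\ell,v_n\ra\in G^0_n\cap G^1_n.
\end{equation}
Put
$$u=\inf_{F\in\cF_s}\ \sup_{n\in F}v_n.$$
The filter $\cF_s$ and the sets $\{n:|v_n-u|<\varepsilon\}$, for $\varepsilon>0$, generate a filter $\cG_t$. Fix a decreasing base $(B_k)_{k\in\omega}$ of $\cG_t$ and choose integers
\begin{equation}\label{sequence}
n_0<n_1<\dots\quad\mbox{with}\quad n_k\in B_k.
\end{equation}
Then $v_{n_k}\to u$, so the following map $c_t:\omega+1\to I^2$ is continuous:
$$
c_t(n)=\begin{cases}\la\ell,v_n\ra&\mbox{if }n\in\{n_k:k\in\omega\},\\
\la\ell,u\ra&\mbox{otherwise.}\end{cases}
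$$
Let $e_t(n)=\la e_s(n),c_t(n)\ra$, which belongs to $X_t$ by \eqref{graph}. Define two disjoint sets
\begin{align*}
J_t&=\{n_k:k\mbox{ is odd}\},\\
N_t&=\{n_k:k\mbox{ is even}\}\cup\{n\in\omega\setminus\{n_0,n_1,\dots\}:\la\ell,u\ra\in G^0_n\}.
\end{align*}
By \eqref{double_point}, we have $c_t(n)\in G^0_n$ for $n\in N_t$ and $c_t(n)\in G^1_n$ for $n\in\omega\setminus N_t$. So we can choose an infinite set $W_t(n)\subseteq W_s(n)$ along which $f_s$ converges to $c_t(n)$ and such that
\begin{equation}\label{sides}
W_t(n)\subseteq E\ \mbox{ if }n\in N_t,\qquad W_t(n)\cap E=\emptyset\ \mbox{ if }n\notin N_t.
\end{equation}
The set $N_t$ is $\cF_s$-positive by \eqref{sequence}. We let $\cF_t$ be the filter generated by $\cF_s$ and $N_t$.

Let us note that
\begin{equation}\label{G_in_F}
\cG_t\subseteq\cF_t.
\end{equation}
Indeed, fix $\varepsilon>0$. By the choice of $u$, we have $v_n<u+\varepsilon$ on some member of $\cF_s$. If $n\in N_t$, then either $n$ is one of the $n_k$ or $v_n\geq u$. So $v_n>u-\varepsilon$ for all but finitely many $n\in N_t$.

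\medskip

\textit{Limit nodes.} If $t$ has limit height, then $X_t$ is the inverse limit of the spaces $X_s$, for $s<t$. We let $e_t(n)$ be the point determined by the points $e_s(n)$, we choose a pseudo-intersection $W_t(n)\subseteq D_n$ of the sets $W_s(n)$, and we put $\cF_t=\bigcup_{s<t}\cF_s$.

\begin{defin}
A \textit{tree of resolutions} is a tree $T$ whose nodes carry objects obeying the above rules, and in which distinct immediate successors of a node have distinct labels.
\end{defin}

For a branch $x$ of $T$, put $R_x=\bigcup_{s\in x}R_s$, $X_x=X(R_x)$ and $\cF_x=\bigcup_{s\in x}\cF_s$. Define $e_x$, $S_x$ and $Y_x$ as for a limit node. A point of $X_x$ lies in $S_x$ if and only if it projects into $S_s$ for every $s\in x$. The filter $\cF_x$ is generated by the cofinite sets and the sets $N_t$, where $t$ is a successor node in $x$. We say that $x$ is \textit{resolved} if there is a continuous injection $h_x:Y_x\to I^\omega$.

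\subsection{The space $K$}

Suppose that every branch of a tree of resolutions $T$ is resolved, and fix the maps $h_x$. Let $K=X(R)$, where $R$ consists of $R_0$ and the coordinates of all the functions $f_s$ and $h_x\upharpoonright D$. This is a separable compact space. We denote by $\pi_0$, $\pi_s$ and $\pi_x$ its projections onto $X(R_0)$, $X_s$ and $X_x$.

The functions $f_s$ and $h_x$ extend continuously from $D$ over the whole of $K$. Since $D$ is dense, for $z\in K$ we have
\begin{equation}\label{factor}
f_s(z)=f_s(\pi_s(z))\ \mbox{ if }\pi_s(z)\in Y_s,\qquad h_x(z)=h_x(\pi_x(z))\ \mbox{ if }\pi_x(z)\in Y_x.
\end{equation}

\begin{prop}\label{first_countable}
The space $K$ is first-countable.
\end{prop}
\begin{proof}
Fix $z\in K$ and let $b=\{s\in T:\pi_s(z)\in S_s\}$. This set is downward closed. If $t$ and $t'$ are distinct immediate successors of a node, then $S_t$ and $S_{t'}$ are disjoint subsets of $X_t=X_{t'}$, because the labels differ. Hence $b$ is a chain.

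\begin{claim}
Let $z'\in K$ satisfy $\pi_0(z')=\pi_0(z)$ and $f_s(z')=f_s(z)$ for all $s\in b$. Then $f_s(z')=f_s(z)$ for all $s\in T$, and $h_x(z')=h_x(z)$ for every branch $x\neq b$.
\end{claim}
\begin{proof}
We use induction on the height of $s$. The inductive assumption gives $\pi_s(z')=\pi_s(z)$. If $s\notin b$, this point lies in $Y_s$ and we apply \eqref{factor}. It follows that $\pi_x(z')=\pi_x(z)$ for every branch $x$. If $x\neq b$, this point lies in $Y_x$ and we apply \eqref{factor} again.
\end{proof}

If $b$ is countable, the Claim shows that $z$ is determined by the values of countably many continuous functions, so it is a $G_\delta$-point.

Otherwise $b$ is a branch $x$. There is at most one $y\in Y_x$ with $h_x(y)=h_x(z)$. Choose $s\in x$ such that $y$, if it exists, projects into $Y_s$. Suppose that $\pi_s(z')=\pi_s(z)$ and $h_x(z')=h_x(z)$. Since $\pi_s(z')\in S_s$, we have $\pi_x(z')\neq y$, and so $\pi_x(z')\in S_x$ by \eqref{factor}. The projection of $S_x$ onto $S_s$ is one-to-one, whence $\pi_x(z')=\pi_x(z)$. Now the Claim gives $z'=z$. Thus $z$ is a $G_\delta$-point in this case too.
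\end{proof}

\begin{thrm}\label{no_preimage}
Let $T$ be a tree of resolutions satisfying the following conditions:
\begin{enumerate}[(i)]
\item Every cut at a node $s$ is followed by some immediate successor of $s$.
\item Every nonempty countable downward closed chain without a maximum is the set of predecessors of a node.
\item Every branch is resolved.
\item For every branch $x$, the filter $\cF_x$ has no pseudo-intersection.
\end{enumerate}
Then $K$ is not a continuous image of any zero-dimensional Fr\'echet compact space.
\end{thrm}
\begin{proof}
Let $L$ be a zero-dimensional compact space and let $\varphi:L\to K$ be a continuous surjection. For $d\in D$ pick $w_d\in\varphi^{-1}(d)$. For every $s\in T$ choose a clopen set $C_s\subseteq L$ with
$$\{w\in L:g_s(\varphi(w))\leq 1/3\}\subseteq C_s\subseteq\{w\in L:g_s(\varphi(w))<2/3\}.$$
Then $E_s=\{d\in D:w_d\in C_s\}$ is a cut at $s$. By (i) and (ii), there is a branch $x=\{s_\alpha:\alpha<\omega_1\}$ such that $s_{\alpha+1}$ follows $E_{s_\alpha}$ for every $\alpha$.

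For each $n$, take a free ultrafilter on $D_n$ containing all the sets $W_s(n)$, for $s\in x$. Let $y_n\in L$ be the limit of the points $w_d$ along this ultrafilter. Then $\pi_0(\varphi(y_n))=e_0(n)$. Since $C_{s_\alpha}$ is clopen, \eqref{sides} gives
\begin{equation}\label{trace}
\{n:y_n\in C_{s_\alpha}\}=N_{s_{\alpha+1}}.
\end{equation}
Let $y$ be the limit of the sequence $(y_n)$ along an ultrafilter extending $\cF_x$. By \eqref{trace}, $y\in C_{s_\alpha}$ for every $\alpha$. Moreover $\pi_0(\varphi(y))=e_0(\omega)$, so $y$ is different from all the points $y_n$.

If $L$ were Fr\'echet, there would be an infinite set $A\subseteq\omega$ such that $(y_n)_{n\in A}$ converges to $y$. By \eqref{trace}, $A$ would be almost contained in every $N_{s_{\alpha+1}}$. Thus $A$ would be a pseudo-intersection of $\cF_x$, contrary to (iv).
\end{proof}

\section{The model for Example A}\label{section_model}

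We start with a model $V$ of $2^\omega=2^{\omega_1}=\omega_2$ and build a tree of resolutions in the course of a finite support iteration of length $\omega_2$.

The compact spaces $X_s$ and $X_x$ are recomputed in each model from the lattices $R_s$ and $R_x$, which do not change. The objects carried by a node are coded by reals, and the rules of Section \ref{section_space} are absolute. Note also that an inequality $a<b$ between members of a lattice $R$ holds everywhere on $X(R)$ if and only if $\inf_D(b-a)>0$.

\subsection{Resolving a branch}

For a branch $x$, let $\QQ_x$ be the set of all pairs $\la a,b\ra$ of members of $R_x$ such that
\begin{equation}\label{condition}
a\vee 0<b\wedge 1\ \mbox{ on }X_x,\qquad a<0\mbox{ and }b>1\ \mbox{ on }S_x.
\end{equation}
A condition $\la a',b'\ra$ extends $\la a,b\ra$ if $a\leq a'$ and $b'\leq b$. Considering the pair $\la a\vee a',b\wedge b'\ra$, we see that $\la a,b\ra$ and $\la a',b'\ra$ are compatible if and only if
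\begin{equation}\label{compatible}
\inf_D(b'-a)>0\quad\mbox{and}\quad\inf_D(b-a')>0.
\end{equation}
It will be important that \eqref{compatible} does not mention $x$.

\begin{lemma}\label{resolving}
After forcing with the finite support product of $\omega$ copies of $\QQ_x$, and in every further extension, there is a continuous injection of $Y_x$ into $I^\omega$.
\end{lemma}
\begin{proof}
Let $\psi\in R_x$ be negative on $S_x$ and let $\varepsilon>0$. We check that the conditions with $b-a<\varepsilon$ on $\{\psi\geq0\}$ are dense. Given $\la a,b\ra$, let $m$ be the average of $a\vee0$ and $b\wedge1$. Take a positive rational $\delta<\varepsilon/2$ with $a\vee0<m-\delta$ and $m+\delta<b\wedge1$. For a large integer $k$, the functions
$$a'=a\vee\bigl(m-\delta+k(\psi\wedge0)\bigr),\qquad b'=b\wedge\bigl(m+\delta-k(\psi\wedge0)\bigr)$$
form an extension of $\la a,b\ra$, and $b'-a'=2\delta$ on $\{\psi\geq0\}$.

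In any model the open sets $\{\psi>0\}$ cover $Y_x$. So a generic filter $G\subseteq\QQ_x$ gives a function $h:Y_x\to I$, defined by
$$h(y)=\sup\{a(y):\la a,b\ra\in G\}=\inf\{b(y):\la a,b\ra\in G\},$$
which is locally a uniform limit of continuous functions, and hence is continuous.

Let $y,y'\in Y_x$ be distinct. Since $R_x$ is dense in $C(X_x)$, there is a condition $\la a,b\ra$ with $b(y)<a(y')$. By genericity, every condition belongs to one of the $\omega$ generic filters. Therefore the corresponding $\omega$ functions separate the points of $Y_x$.
\end{proof}

\subsection{The iteration}

Fix in $V$ distinct numbers $\ell_\xi\in I$, for $\xi<\omega_2$.

Suppose that a node $s$ has been formed, with all of its objects except $f_s$. The space $C_k(Y_s,I^2)$ of continuous maps, with the compact-open topology, is Polish. To \textit{add $f_s$} means to add a Cohen generic point $f_s$ of this space, by a countable poset. Every compact subset of $Y_s$ contains only finitely many points of $W_s(n)$, and these points are isolated. So by genericity every point of $I^2$ is a cluster value of $f_s$ along $W_s(n)$, as required. We denote by $\beta(s)$ the stage at which $f_s$ is added.

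A \textit{task} is either a pair $\la s,E\ra$, where $E$ is a cut at the node $s$, or a chain as in condition (ii) of Theorem \ref{no_preimage}. The stages of the iteration are as follows.
\begin{itemize}
\item At stage $0$ we form the root and add its function.
\item At an odd stage $\xi$, a bookkeeping function hands us a task in $V_\xi$ concerning the tree built so far. If it is a pair $\la s,E\ra$, we form a successor $t$ of $s$ which follows $E$ and has label $\ell_\xi$. The filter $\cG_t$ and its base $(B_k)$ are determined in $V_\xi$, and at stage $\xi$ we add the sequence \eqref{sequence} by forcing with its possible finite initial segments. If the task is a chain, we form a limit node $t$ on top of it, unless there is one already, and stage $\xi$ is trivial. If a node $t$ has been formed, then at stage $\xi+1$ we add $f_t$.
\item At a stage $\eta$ of cofinality $\omega_1$, let $\cB_\eta$ be the set of all branches $x\in V_\eta$ of the tree built so far for which $\sup_{s\in x}\beta(s)=\eta$. We force with the finite support product consisting of $\omega$ copies of $\QQ_x$ for each $x\in\cB_\eta$.
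\item The remaining stages are trivial.
\end{itemize}
The function $\beta$ is one-to-one and increases along chains. If $t$ is a successor node and $\beta(t)=\xi+1$, then the genericity of the sequence \eqref{sequence} gives:
\begin{equation}\label{hitting}
A\cap J_t\mbox{ is infinite for every $\cG_t$-positive set }A\in V_\xi.
\end{equation}

\subsection{The countable chain condition}

Let $\cf\eta=\omega_1$ and assume that $\PP_\eta$ is ccc. In $V_\eta$, fix a sequence $(x_i)_{i\in\omega}$ of members of $\cB_\eta$, with repetitions allowed, and let $\QQ$ be the finite support product of the posets $\QQ_{x_i}$. A condition of $\QQ$ is a finite partial function from $\omega$ to pairs of functions on $D$. So it is coded by a real, and by \eqref{compatible} the compatibility of two conditions can be read off in any model containing both.

We say that $p\in\QQ$ \textit{precedes $\zeta$} if, for every $i\in\dom p$, both functions of $p(i)$ lie in the lattice generated by $R_0$ and the coordinates of those $f_s$ for which $s\in x_i$ and $\beta(s)<\zeta$. For $\zeta<\eta$ only countably many conditions precede $\zeta$, and each of them belongs to $V_\zeta$.

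We call $\zeta<\eta$ \textit{separating} if $\beta(s)<\zeta$ whenever $s\in x_i\cap x_j$ and $x_i\neq x_j$. There are only countably many such nodes $s$, so all sufficiently large $\zeta<\eta$ are separating.

The following lemma is the key to both the chain condition and the preservation argument. Its use for the chain condition is in the spirit of Shelah's oracle method \cite[Chapter IV]{Shelah}.

\begin{lemma}\label{key}
Let $\zeta<\eta$ be separating and let $\cD\in V_\zeta$ be a set of conditions preceding $\zeta$. If some condition of $\QQ$ is incompatible with all members of $\cD$, then there is such a condition which precedes $\zeta$.
\end{lemma}
\begin{proof}
Let $\gamma\geq\zeta$ be the least ordinal preceded by a condition $p$ which is incompatible with all members of $\cD$, and suppose that $\gamma>\zeta$. The condition $p$ involves only finitely many generators. So $\gamma=\beta+1$, where $\beta=\beta(s)\geq\zeta$ for a node $s$ on one of our branches. This branch, call it $x$, is unique because $\zeta$ is separating. Let $t$ be the immediate successor of $s$ in $x$, and let
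$$\Lambda=\{i\in\dom p:x_i=x\}.$$
The restriction of $p$ to $\dom p\setminus\Lambda$ precedes $\beta$. Let $\cD'\in V_\beta$ be the set of members of $\cD$ which are compatible with this restriction.

For $i\in\Lambda$, the two functions of $p(i)$ are lattice expressions in members of $R_s$ and the two coordinates of $f_s$. The same expressions define continuous functions $a_i,b_i$ on the whole of $X_s\times I^2$. These are coded in $V_\beta$, and $p(i)$ consists of their restrictions to $X_t$.

For $q\in\cD'$ and $i\in\Lambda\cap\dom q$, write $q(i)=\la a^q_i,b^q_i\ra$. These two functions belong to $R_s$, and by \eqref{condition} the subsets $\{a^q_i\geq0\}$ and $\{b^q_i\leq1\}$ of $X_s$ are compact subsets of $Y_s$. Let $O_q$ be the set of all $f\in C_k(Y_s,I^2)$ such that, for every $i\in\Lambda\cap\dom q$,
\begin{align*}
a_i(y,f(y))&<b^q_i(y)\quad\mbox{whenever }b^q_i(y)\leq1,\\
b_i(y,f(y))&>a^q_i(y)\quad\mbox{whenever }a^q_i(y)\geq0.
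\end{align*}
The set $O=\bigcup_{q\in\cD'}O_q$ is open and is coded in $V_\beta$.

We have $f_s\notin O$. Indeed, $a_i<1$ and $b_i>0$ on $X_t$. So $f_s\in O_q$ would imply that $a_i<b^q_i$ and $a^q_i<b_i$ everywhere on $X_t$, and $p$ would be compatible with $q$. Being generic over $V_\beta$, the point $f_s$ also avoids the boundary of $O$. Hence there is a compact set $C\subseteq Y_s$ such that
\begin{equation}\label{outside}
\mbox{no member of $O$ agrees with $f_s$ on $C$.}
\end{equation}
For $i\in\Lambda$, the inequality $a_i\vee0<b_i\wedge1$ holds on $X_t$, and so on $S_s\times I^2$ by \eqref{graph}. Enlarging $C$, we may therefore assume that it holds on $(X_s\setminus C)\times I^2$.

By the Tietze theorem there is a continuous map $f:X_s\to I^2$ with
$$f\upharpoonright C=f_s\upharpoonright C\quad\mbox{and}\quad f(e_s(n))=c_t(n)\mbox{ for }n\leq\omega.$$
For $i\in\Lambda$ and $y\in X_s$, put $a^*_i(y)=a_i(y,f(y))$ and $b^*_i(y)=b_i(y,f(y))$. Then $a^*_i\vee0<b^*_i\wedge1$ both on $C$ and on $X_s\setminus C$. Since $\la y,f(y)\ra\in S_t$ for $y\in S_s$, we also have $a^*_i<0$ and $b^*_i>1$ on $S_s$. As $R_s$ is dense in $C(X_s)$, there are $a^{**}_i\geq a^*_i$ and $b^{**}_i\leq b^*_i$ in $R_s$ satisfying the same strict inequalities. Thus $\la a^{**}_i,b^{**}_i\ra\in\QQ_x$.

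Let $r$ be obtained from $p$ by replacing $p(i)$ with $\la a^{**}_i,b^{**}_i\ra$ for every $i\in\Lambda$. Then $r$ precedes $\beta$. If $r$ were compatible with some $q\in\cD$, we would have $q\in\cD'$ and $f\upharpoonright Y_s\in O_q$, contrary to \eqref{outside}. This contradicts the minimality of $\gamma$.
\end{proof}

\begin{lemma}\label{ccc}
The poset $\QQ$ is ccc.
\end{lemma}
\begin{proof}
Let $\cA\in V_\eta$ be a maximal antichain in $\QQ$, and let $\cA_\zeta$ be the set of its members that precede $\zeta$. For $\zeta<\eta$ this is a countable set of reals. Fix $\PP_\eta$-names for $(x_i)$ and $\cA$. By (F1) and the ccc of $\PP_\eta$, we can assign in $V$ to each $\zeta<\eta$ an ordinal $\zeta'$ with $\zeta<\zeta'<\eta$, and a $\PP_{\zeta'}$-name for $\cA_\zeta$, in such a way that every condition preceding $\zeta$ is forced to be compatible with a member of $\cA_{\zeta'}$.

Start with a separating ordinal, apply this assignment $\omega$ times, and let $\zeta<\eta$ be the supremum. The resulting sequence of names is in $V$, so $\cA_\zeta\in V_\zeta$. Every condition preceding $\zeta$ is compatible with a member of $\cA_\zeta$. By Lemma \ref{key}, the same is true of every condition of $\QQ$. Hence $\cA=\cA_\zeta$ is countable.
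\end{proof}

By the $\Delta$-system lemma, the poset used at stage $\eta$ is ccc. It is isomorphic to its own square. By induction, the whole iteration is ccc and all of its iterands have ccc squares.

At each stage the tree has at most $\omega_1$ nodes, and $|\QQ_x|\leq\omega_1$. The usual counting of names now shows inductively that $2^{\omega_1}=\omega_2$ in every $V_\xi$ and that all iterands have size at most $\omega_2$. In particular $\mathfrak{c}=\omega_2$ in $V_{\omega_2}$. There are $\omega_2$ nice names for tasks, and by (F1) every task appears in an intermediate model. So we can, and do, choose the bookkeeping in such a way that every task of $V_{\omega_2}$ is handled.

\subsection{No pseudo-intersection is added}

What remains is a preservation argument, similar to those used for $\omega$-hitting families (cf. \cite{Dow}).

\begin{lemma}\label{preservation}
Let $x\in\cB_\eta$ and $\eta\leq\lambda\leq\omega_2$. If $A\in V_\lambda$ is $\cF_x$-positive, then $A\cap J_t$ is infinite for all but countably many successor nodes $t\in x$.
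\end{lemma}
\begin{proof}
We use induction on $\lambda$. For $\lambda=\eta$, the set $A$ lies in an earlier model by (F1), and the assertion follows from \eqref{G_in_F} and \eqref{hitting}. For $\lambda>\eta$ there are three cases.

\medskip

\textit{Case 1:} $\cf\lambda>\omega$. Apply (F1) and the inductive assumption.

\medskip

\textit{Case 2:} $\lambda$ is as in (F2). If the assertion fails, there are $m\in\omega$ and an uncountable set $Z\subseteq x$ such that $A\cap J_t\subseteq m$ for all $t\in Z$. By (F2), we may assume that $Z\in V_\xi$ for some $\xi$ with $\eta\leq\xi<\lambda$. The set
$$\omega\setminus\bigcup_{t\in Z}(J_t\setminus m)$$
belongs to $V_\xi$ and contains $A$, so it is $\cF_x$-positive. This contradicts the inductive assumption.

\medskip

\textit{Case 3:} $\lambda=\mu+1$, where $\cf\mu=\omega_1$ and $\cB_\mu\neq\emptyset$. We work in $V_\mu$. By the ccc, $A$ has a name $\dot A$ in a product $\QQ$ of countably many factors, to which Lemma \ref{key} applies with $\mu$ in place of $\eta$. Replacing $\dot A$ by $\omega$ whenever it is not $\cF_x$-positive, we may assume that every condition forces $\dot A$ to be $\cF_x$-positive.

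For $n\in\omega$, let $\cD_n$ be a maximal antichain among the conditions forcing $n\in\dot A$. Choose a separating $\zeta_0<\mu$ such that the sequence $(\cD_n)_{n\in\omega}$ belongs to $V_{\zeta_0}$ and all members of these antichains precede $\zeta_0$. For $r\in\QQ$, put
$$A_r=\{n\in\omega:r\mbox{ is compatible with a member of }\cD_n\}.$$
Since $r$ forces $\dot A\subseteq A_r$, the set $A_r$ is $\cF_x$-positive.

Suppose that $t\in x$ is a successor node and that some condition forces $\dot A\cap J_t\subseteq m$, where $m\in\omega$. We have to show that there are only countably many such nodes. Write $\beta(t)=\xi+1$ and put $\zeta=\max\{\zeta_0,\xi+1\}<\mu$. Our condition is incompatible with all members of
$$\cD=\bigcup\{\cD_n:n\in J_t\setminus m\},$$
and $\cD\in V_\zeta$ because $J_t\in V_{\xi+1}$. By Lemma \ref{key}, there is a condition $r$ preceding $\zeta$ with the same property, that is,
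\begin{equation}\label{missed}
A_r\cap J_t\subseteq m.
\end{equation}

Assume that $\xi\geq\zeta_0$. Then $r$ precedes $\xi+1$. No function $f_s$ is added at the odd stage $\xi$, so $r$ precedes $\xi$, and therefore $A_r\in V_\xi$. By \eqref{G_in_F}, the set $A_r$ is $\cG_t$-positive. Now \eqref{missed} contradicts \eqref{hitting}.

Hence $\xi<\zeta_0$, and $r$ is one of the countably many conditions preceding $\zeta_0$. For each of them, the inductive assumption applied to $A_r\in V_\mu$ shows that $A_r\cap J_t$ is finite for only countably many $t$.
\end{proof}

\begin{thrm}\label{model}
In $V_{\omega_2}$, the tree $T$ built by the iteration satisfies conditions (i)--(iv) of Theorem \ref{no_preimage}.
\end{thrm}
\begin{proof}
Conditions (i) and (ii) hold by the bookkeeping. Let $x\in V_{\omega_2}$ be a branch and let $\eta=\sup_{s\in x}\beta(s)$. Then $\eta<\omega_2$ and $\cf\eta=\omega_1$. Lemma \ref{no_new_branches}, applied over $V_\eta$ to the tree built before stage $\eta$, shows that $x\in V_\eta$. So $x\in\cB_\eta$, and $x$ is resolved by Lemma \ref{resolving}. This gives (iii).

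A pseudo-intersection of $\cF_x$ would be $\cF_x$-positive. For every successor node $t\in x$, it would be almost contained in $N_t$ and thus almost disjoint from $J_t$. This is impossible by Lemma \ref{preservation}, which proves (iv).
\end{proof}

Example \ref{Example A} now follows from Theorem \ref{model}, Proposition \ref{first_countable} and Theorem \ref{no_preimage}.

\begin{rem}\label{remark_CH}
For completeness, here is a proof of the other half of Theorem \ref{independence}, which is Ivanov's theorem \cite{Ivanov}. Assume the continuum hypothesis and let $K$ be a first-countable compact space. By Arhangel'skii's theorem, $K$ has cardinality and weight at most $\omega_1$. Write $K=\{z_\alpha:\alpha<\omega_1\}$, and fix continuous functions $g_\alpha:K\to I$, for $\alpha<\omega_1$, such that any two distinct points are sent to $0$ and $1$ by one of them. Choose $r_\alpha\in(0,1)\setminus\{g_\alpha(z_\xi):\xi\leq\alpha\}$. Let $L$ consist of all $\la z,\sigma\ra\in K\times2^{\omega_1}$ such that $g_\alpha(z)\leq r_\alpha$ when $\sigma(\alpha)=0$, and $g_\alpha(z)\geq r_\alpha$ when $\sigma(\alpha)=1$. This compact space projects onto $K$ and embeds into $2^{\omega_1}$. A point $\la z_\xi,\sigma\ra\in L$ is determined by $z_\xi$ and $\sigma\upharpoonright\xi$, so it is a $G_\delta$-point.
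\end{rem}

\begin{rem}
The filters $\cF_x$ witness that $\mathfrak{p}=\omega_1$ in our model. We do not know the answer to Question \ref{question} under Martin's axiom and $\mathfrak{c}>\omega_1$.
\end{rem}

\section{Zero-dimensional preimages of metrizably fibered compacta}\label{section_fibered}

In this section we work in ZFC. The point of the proof is that a metrizable fiber needs to be cut only countably many times.

\begin{proof}[Proof of Theorem \ref{fibered}]
Let $p:K\to M$ be a continuous map of a compact space onto a metrizable space, with metrizable fibers. Fix a continuous surjection $q:2^\omega\to M$. Enumerate all triples consisting of a function $g\in C(K)$ and rationals $r<r'$ as $\la g_\alpha,r_\alpha,r'_\alpha\ra$, for $\alpha<\kappa$, so that the triples with a given function $g$ occupy a countable interval of indices.

We define compact sets $L_\alpha\subseteq K\times2^\omega\times2^\alpha$, for $\alpha\leq\kappa$, each of which projects onto the earlier ones. Let $L_0=\{\la z,\sigma\ra:p(z)=q(\sigma)\}$, and take inverse limits at limit steps.

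Given $L_\alpha$, let $Z_\alpha$ be its projection into $2^\omega\times2^\alpha$. Let $P_0$ and $P_1$ be the projections into $Z_\alpha$ of the parts of $L_\alpha$ on which $g_\alpha(z)\leq r_\alpha$ and $g_\alpha(z)\geq r'_\alpha$, respectively. Let $\Sigma_\alpha$ be the projection of $P_0\cap P_1$ into $2^\omega$. The part of $Z_\alpha$ lying over $2^\omega\setminus\Sigma_\alpha$ is a disjoint union of compact open sets, in each of which $P_0$ and $P_1$ are disjoint. So it can be partitioned into open sets $U_0$ and $U_1$ with $U_0\cap P_1=U_1\cap P_0=\emptyset$. The closed sets
\begin{align*}
H_0&=\{\la z,\sigma,\tau\ra\in L_\alpha:\la\sigma,\tau\ra\notin U_1\mbox{ and }g_\alpha(z)\leq r'_\alpha\},\\
H_1&=\{\la z,\sigma,\tau\ra\in L_\alpha:\la\sigma,\tau\ra\notin U_0\mbox{ and }g_\alpha(z)\geq r_\alpha\}
\end{align*}
cover $L_\alpha$. We put $L_{\alpha+1}=(H_0\times\{0\})\cup(H_1\times\{1\})$.

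For $\sigma\in2^\omega$, consider the decreasing family of closed sets
$$\Delta_\alpha(\sigma)=\{\la z,z'\ra:\la z,\sigma,\tau\ra,\la z',\sigma,\tau\ra\in L_\alpha\mbox{ for some }\tau\}.$$
No pair in $\Delta_{\alpha+1}(\sigma)$ satisfies $g_\alpha(z)<r_\alpha<r'_\alpha<g_\alpha(z')$. Hence, once the interval of indices belonging to $g$ has been passed, all remaining pairs satisfy $g(z)=g(z')$. It follows that the projection of $L_\kappa$ into $2^\omega\times2^\kappa$ is one-to-one. So $L_\kappa$ is a zero-dimensional compact space which maps onto $K$.

It remains to check that the fiber of $L_\kappa$ over each $\sigma\in2^\omega$ is metrizable. If $\sigma\in\Sigma_\alpha$, then $\Delta_\alpha(\sigma)$ contains a pair separated by $g_\alpha$, so our family decreases strictly within the interval belonging to $g_\alpha$. Since it is a well-ordered family of closed subsets of the compact metrizable space $(p^{-1}(q(\sigma)))^2$, this happens for only countably many intervals. Thus the set $\Gamma=\{\alpha:\sigma\in\Sigma_\alpha\}$ is countable. For $\alpha\notin\Gamma$ and $\la z,\sigma,\tau\ra\in L_\kappa$, the value $\tau(\alpha)$ is determined by $\sigma$ and $\tau\upharpoonright\alpha$. Therefore the fiber over $\sigma$ embeds into $2^\Gamma$.
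\end{proof}

\end{document}
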